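# Rigorous Ornstein-Zernike bounds for three-dimensional spins

Claude

*Autonomous unpublished manuscript*

## Abstract

The Ornstein-Zernike theory of the classical Heisenberg model rests on two uncontrolled assumptions, one on the on-site fluctuations and one on the structure factor. We replace each by an exact inequality, for the $D$-vector model on the simple cubic lattice with any $D\ge2$. It follows that the random-phase equation of state is a lower bound on the true magnetization at every temperature and field. For $D=3$ we prove spontaneous magnetization for $\beta\ge0.7312$, where the Fröhlich-Simon-Spencer bound requires $\beta>0.758$. We also show that the transverse structure factor has the Ornstein-Zernike form up to a relative error $O(T^2)$, uniformly in wave vector and field. Finally, throughout the ordered phase, the spin-wave expression for the longitudinal susceptibility is an asymptotic lower bound as the field vanishes.

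## 1. Introduction

A closure of the Ornstein-Zernike (OZ) equation gives the thermodynamics and the correlations of a system from a few assumptions on its direct correlation function. The results are often accurate, but neither the size nor the sign of their error is usually known.

Pini, Høye and Stell (PHS) [1] applied the self-consistent OZ approximation (SCOZA) to the classical Heisenberg model. They assumed that the direct correlation function has nearest-neighbor range, and that the on-site fluctuations are those of a free spin with the same magnetization. On the simple cubic lattice they found $\beta_c=0.6968$, against $0.6930$ from series and simulations. They also proposed adding to the longitudinal susceptibility a term generated by the transverse correlations, and matched it to spin-wave theory as $m\to1$.

The proved results on this model are much weaker. The infrared bound of Fröhlich, Simon and Spencer (FSS) [2] gives, for the spontaneous magnetization $m_S$,

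$$m_S^2\ \ge\ 1-\tfrac16DP(1)\,T,\qquad P(1)=1.516386\ldots \tag{1}$$

For $D=3$ this yields $\beta_c\le0.7582$, to our knowledge still the best proved value. At low temperature Eq. (1) counts $D$ spin waves instead of $D-1$. Low-temperature expansions [3,4] are precise, but give no explicit information at intermediate temperatures. Lebowitz and Penrose [5] obtained the divergence of the longitudinal susceptibility from an inequality of Dunlop and Newman [6]. That inequality is available for small $D$ and involves only one transverse component.

Here we show that the two assumptions of PHS have exact one-sided counterparts, Eqs. (7) and (9), whose directions allow them to be combined. For every $D\ge2$ we obtain the following.

1. At all $T$ and $H$, the magnetization is at least that of Tyablikov's random-phase approximation (RPA) [7]; see Eq. (15). This improves Eq. (1) and has the exact spin-wave slope.
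2. In zero field there is a second bound, Eq. (18), which stays positive above the FSS temperature. For $D=3$ it gives $\beta_c\le0.7312$.
3. At low temperature the transverse OZ form holds up to a relative error $O(T^2)$; see Eq. (24).
4. Wherever $m_S>0$, the longitudinal susceptibility is asymptotically at least the spin-wave expression of PHS, with all $D-1$ transverse components counted; see Eq. (25).

Our first inequality relies on the multicomponent Lee-Yang theorem, recently proved for all $D$ by Liu [8] and by Sun [9]. The second uses the spectral representation of the transfer matrix, whose application to infrared bounds goes back to Sokal [10]. The closest recent work is that of Qiu [11], who lowers the constant in the Ising infrared bound by a term involving the nearest-neighbor correlation, through a representation of the Ising weight by planar vectors. Our improvement comes instead from a differential operator adapted to the constraint $|\mathbf s|=1$.

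Section 2 derives the two inequalities. Section 3 applies them to the magnetization and the critical point, and Sec. 4 to the spin waves. Section 5 says what remains open.

## 2. Theory

We place unit vectors $\mathbf s_x\in\mathbb R^D$ on a periodic cubic lattice with side $n\ge3$ and $V=n^3$ sites. With $J=k_B=1$ and $\beta=1/T$, the Boltzmann weight is $\exp U$, where

$$U=\beta\sum_{\langle x,y\rangle}\mathbf s_x\cdot\mathbf s_y+\beta H\sum_x\sigma_x .\tag{2}$$

Here $H\ge0$, and $\sigma_x$ is the component of $\mathbf s_x$ along the field. With $\lambda$ a nearest-neighbor vector, we set

$$m=\langle\sigma_0\rangle,\qquad e=\langle\mathbf s_0\cdot\mathbf s_\lambda\rangle,\qquad G_a(r)=\langle s_0^as_r^a\rangle,\qquad \chi_\parallel=V^{-1}\operatorname{Var}\sum_x\sigma_x .$$

For a transverse component we write $G_a=\Gamma_\perp$ and $R_\perp=\Gamma_\perp(0)$. Rotation invariance gives the usual identity

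$$\hat\Gamma_\perp(0)=\frac{m}{\beta H}.\tag{3}$$

We also need

$$\varepsilon(k)=\sum_{i=1}^3(2-2\cos k_i)=6[1-\gamma(k)],\qquad P(z)=\int\frac{d^3k}{(2\pi)^3}\,\frac1{1-z\gamma(k)} .$$

We use the Lee-Yang theorem in the following form (Theorem 1.1 of [8], Corollary 1 of [9]). Take unit spins on a finite graph with nonnegative isotropic couplings, in complex fields $\mathbf h_w=(h^1_w,\mathbf h^\perp_w)$. Their partition function does not vanish if

$$\operatorname{Re}h_w^1>|\operatorname{Im}\mathbf h_w^\perp|\quad\text{at every vertex }w.\tag{4}$$

By Vitali's theorem, $m$ and $\chi_\parallel$ therefore converge as $n\to\infty$ when $H>0$. The subsequent limit $H\downarrow0$ defines $m_S$.

Consider now a free spin with weight $\exp(\kappa u)$, where $u$ is the cosine of its angle with the field. Its mean is $\mathcal L(\kappa)=I_{D/2}(\kappa)/I_{D/2-1}(\kappa)$, which for $D=3$ is $\coth\kappa-1/\kappa$. For $y=\mathcal L(\kappa)$ and $\kappa\geq0$, define

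$$R_0(y)=y/\kappa,\qquad v(y)=1-(D-1)R_0(y).\tag{5}$$

An integration by parts shows that $v(y)$ is the mean of $u^2$, so $R_0(y)$ is the mean square of one transverse component. The closure of PHS is $R_\perp=R_0(m)$.

Equation (5) also gives $\mathcal L'=1-\mathcal L^2-(D-1)\mathcal L/\kappa$. Differentiating twice, we find $\mathcal L'''=-2\mathcal L'^2-4\mathcal L\mathcal L'/\kappa<0$ at any positive zero of $\mathcal L''$. Since $\mathcal L''<0$ for small $\kappa>0$, there is no such zero, and $\mathcal L$ is concave. Hence $R_0$ decreases from $1/D$ to $0$, $v$ increases, and $v(y)/y^2=1+\mathcal L'/\mathcal L^2$ decreases.

### 2.1 On-site fluctuations

We represent the field by an extra spin, coupled to every site with strength $\beta H$. This leaves the law of all scalar products unchanged. Let $u=\mathbf s_x\cdot\mathbf s_y=\cos\theta$ for two vertices of the enlarged graph.

Relative to its law for independent uniform spins, $u$ has density

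$$F(u)=\text{const}\cdot\exp(J_{xy}u)\,Z(\theta).$$

Here $J_{xy}$ is the direct coupling, and $Z$ is the partition function of the other spins in the fields $a_w\mathbf s_x+b_w\mathbf s_y$, with $a_w,b_w\ge0$. With the first axis along the bisector of $\mathbf s_x$ and $\mathbf s_y$, these fields are

$$\mathbf h_w=\big((a_w+b_w)\cos\tfrac\theta2,\ (a_w-b_w)\sin\tfrac\theta2,\ 0,\dots,0\big).$$

For $\theta=\theta_1+i\theta_2$ with $|\theta_1|<\pi$,

$$\operatorname{Re}\cos\tfrac\theta2=\cos\tfrac{\theta_1}2\cosh\tfrac{\theta_2}2>\cos\tfrac{\theta_1}2\,\big|\sinh\tfrac{\theta_2}2\big|=\big|\operatorname{Im}\sin\tfrac\theta2\big| .$$

Condition (4) thus holds after adding $\delta>0$ to every $h^1_w$. Let $\delta\to0$. Since $Z>0$ for real $\theta$, Hurwitz's theorem shows that $Z$ has no zero in the strip $|\theta_1|<\pi$.

The function $Z$ is entire, even and $2\pi$-periodic in $\theta$, so it is an entire function of $u$. Its order is at most $1/2$, because $|\mathbf h_w|=O(|u|^{1/2})$. The cosine maps the strip onto $\mathbb C\setminus(-\infty,-1]$, so Hadamard's factorization gives

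$$F(u)=\text{const}\cdot \exp(J_{xy}u)\prod_j(1+u/u_j),\qquad u_j>1 .$$

In particular, $\log F$ is concave on $[-1,1]$.

We compare $F$ with the free-spin density $F_\kappa\propto\exp(\kappa u)$ that has the same mean, by the classical sign-change argument. Since $\log(F/F_\kappa)$ is concave, either $F=F_\kappa$ or the set $\{F>F_\kappa\}$ is an interval, with endpoints $u_-$ and $u_+$. In the second case

$$(u-u_-)(u-u_+)(F-F_\kappa)\le0 .$$

Both densities have the same mass and the same mean, so integration gives

$$\langle u^2\rangle\le v(\langle u\rangle).\tag{6}$$

For $u=\sigma_0$ this reads

$$R_\perp\ \ge\ R_0(m).\tag{7}$$

The closure of PHS can therefore only underestimate the transverse fluctuations.

### 2.2 The structure factor

Fix a component $a$ and a real number $t$, and define

$$\zeta(\mathbf s,\mathbf s')=T-2t\,s^as'^a+\tfrac12t^2s^as'^a(D+2\beta\,\mathbf s\cdot\mathbf s'),\qquad\tau_a=\langle\zeta(\mathbf s_0,\mathbf s_\lambda)\rangle .\tag{8}$$

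We shall prove that, for all $k$,

$$\frac1{\hat G_a(k)}\ \ge\ \frac1{\hat G_a(0)}+\frac{\varepsilon(k)}{\tau_a}.\tag{9}$$

The right-hand side has the OZ form. The choice $t=0$ gives $\tau_a=T$, the FSS constant. Since $G_a(\lambda)>0$, a small positive $t$ gives a smaller constant.

Cut the lattice into layers perpendicular to the first axis, and let $s,s'$ be the configurations of two adjacent layers. The transfer operator has kernel

$$\mathcal T(s,s')=A(s)K(s,s')A(s'),\qquad K=\exp\Big(\beta\sum_x\mathbf s_x\cdot\mathbf s'_x\Big),$$

where $A>0$ contains half of the terms of $U$ within a layer. The kernel $K$ is strictly positive definite, which also shows that $G_a(\lambda)>0$. Thus $\mathcal T$ has an orthonormal eigenbasis $\psi_i$ with eigenvalues $\lambda_i>0$.

Let $S(s)=\sum_xc_xs_x^a$, where $c_x\propto\cos(k_\perp\cdot x)$ and $\sum_xc_x^2=1$. Regard $K$ as a function of unconstrained vectors, and introduce

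$$\mathcal D=\sum_xc_x\Big[T\frac{\partial}{\partial s_x^a}-\frac{tT}2\,s_x^a(\Delta_x-\beta^2)\Big],$$

where $\Delta_x$ is the Laplacian in $\mathbf s_x$. Let $\mathcal D'$ be the same operator acting on $s'$. Then

$$\mathcal D'K=\sum_xc_xp_xK,\qquad p_x=s_x^a-\tfrac12t\beta\,s_x'^a(|\mathbf s_x|^2-1).$$

When $|\mathbf s'_x|=1$, we have $(\Delta_x-\beta^2)(pK)=(\Delta_xp+2\beta\,\mathbf s_x'\cdot\nabla_xp)K$ for any $p$. In our case

$$\Delta_xp_x=-t\beta Ds_x'^a,\qquad\mathbf s_x'\cdot\nabla_xp_x=s_x'^a(1-t\beta\,\mathbf s_x\cdot\mathbf s'_x).$$

After differentiating, we restrict to unit spins and obtain

$$\mathcal D'K=S(s)K,\qquad\mathcal D\mathcal D'K=\Big[S(s)S(s')+\sum_xc_x^2\,\zeta(\mathbf s_x,\mathbf s_x')\Big]K .\tag{10}$$

The first identity does not depend on $t$. This is the freedom that the constraint provides.

The Taylor expansion of $K$ has the form $\sum_\alpha\phi_\alpha(s)\phi_\alpha(s')$, with real monomials $\phi_\alpha$, and it can be differentiated term by term. By the first identity in (10), for real $\eta$ and $\psi$,

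$$(\eta,S\mathcal T\psi)=\sum_\alpha(A\eta,\phi_\alpha)\,(A\psi,\mathcal D\phi_\alpha).$$

The Cauchy-Schwarz inequality and the second identity give

$$(\eta,S\mathcal T\psi)^2\le(\eta,\mathcal T\eta)\,\big(\psi,(S\mathcal TS+\Xi)\psi\big),$$

where $\Xi$ has kernel $\mathcal T(s,s')\sum_xc_x^2\zeta(\mathbf s_x,\mathbf s'_x)$. Write $S_{ij}=(\psi_i,S\psi_j)$. Take $\psi=\psi_i$ and $\eta=\sum_{j\le N}S_{ij}(\lambda_i/\lambda_j)\psi_j$, and let $N\to\infty$. The result is

$$\sum_jS_{ij}^2\,\frac{\lambda_i^2}{\lambda_j}\ \le\ \sum_jS_{ij}^2\lambda_j+(\psi_i,\Xi\psi_i).$$

Multiply by $\lambda_i^{n-1}/\operatorname{Tr}\mathcal T^n$ and sum over $i$. The last term becomes $\tau_a$. Symmetrizing in $i$ and $j$, we get the sum rule

$$\sum_{i,j}w_{ij}\le\tau_a,\qquad w_{ij}=\frac{S_{ij}^2(\lambda_i^n-\lambda_j^n)}{2\operatorname{Tr}\mathcal T^n}\Big(\frac{\lambda_i}{\lambda_j}-\frac{\lambda_j}{\lambda_i}\Big)\ge0 .\tag{11}$$

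The correlation of $S$ between layers a distance $l$ apart is $\sum_{i,j}S_{ij}^2\lambda_i^{n-l}\lambda_j^l/\operatorname{Tr}\mathcal T^n$. By the lattice symmetries, its Fourier transform in $l$ is $\hat G_a(k_1,k_\perp)$. Put $\varepsilon_1=2-2\cos k_1$ and $y_{ij}=\lambda_i\lambda_j/(\lambda_i-\lambda_j)^2$. Summing the geometric series gives, for $k_1\ne0$,

$$\hat G_a(k_1,k_\perp)=\sum_{\lambda_i\ne\lambda_j}\frac{w_{ij}\,y_{ij}}{1+\varepsilon_1y_{ij}},\qquad\hat G_a(0,k_\perp)\ge\sum_{\lambda_i\ne\lambda_j}w_{ij}\,y_{ij}.\tag{12}$$

The second relation is an inequality because pairs with $\lambda_i=\lambda_j$ contribute, nonnegatively, at $k_1=0$.

The function $y/(1+\varepsilon_1y)$ is increasing and concave, and it vanishes at $y=0$. Apply Jensen's inequality with weights $w_{ij}/\tau_a$, placing any missing weight at $y=0$. This gives

$$\frac1{\hat G_a(k_1,k_\perp)}\ge\frac1{\hat G_a(0,k_\perp)}+\frac{\varepsilon_1}{\tau_a}.$$

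By cubic symmetry the same holds along the other two axes. Applying the three inequalities in succession proves Eq. (9).

## 3. Results for the magnetization and the critical point

### 3.1 Equation of state

For $H>0$, Eqs. (3) and (9) with $t=0$ give

$$\hat\Gamma_\perp(k)\le\frac{T}{\varepsilon(k)+H/m}.\tag{13}$$

Sum over $k$, let $n\to\infty$, and use Eq. (7). We find

$$R_0(m)\ \le\ \frac T6\,zP(z),\qquad z=\frac{6m}{6m+H}.\tag{14}$$

As $m$ goes from $0$ to $1$, the left side decreases from $1/D$ to $0$, while the right side increases from $0$. They are therefore equal at exactly one point $m_{\rm RPA}$, and

$$m(T,H)\ \ge\ m_{\rm RPA}(T,H)\qquad\text{for all }T>0,\ H>0 .\tag{15}$$

The equation for $m_{\rm RPA}$ can be rewritten as

$$m=\mathcal L\left(\beta\Big/\!\int\frac{d^3k}{(2\pi)^3}\frac1{m\,\varepsilon(k)+H}\right).$$

This is the classical form of Tyablikov's equation of state. In the notation of PHS, it is their on-site closure combined with $c_1^\perp=\beta$.

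Letting $H\downarrow0$ in Eq. (14) gives $R_0(m_S)\le P(1)T/6$. Concavity of $\mathcal L$ implies $\mathcal L'\le\mathcal L/\kappa$, that is, $R_0(y)\ge(1-y^2)/D$. Our bound therefore contains Eq. (1). At low temperature it reads

$$m_S\ge1-\frac{D-1}{12}P(1)\,T-O(T^2),$$

which has the slope of spin-wave theory.

### 3.2 The critical point

The RPA magnetization vanishes at the same temperature as the right side of Eq. (1). To go beyond that temperature we use $t>0$.

Set $H=0$ and sum Eq. (8) over the components. Applying Eq. (6) to $u=\mathbf s_0\cdot\mathbf s_\lambda$, we get

$$\sum_a\tau_a\le DT-2te+\tfrac12t^2[De+2\beta v(e)].$$

Minimizing over $t$ and using Eq. (9), we obtain for $k\ne0$

$$\sum_a\hat G_a(k)\le\frac{DT-\Phi(e)}{\varepsilon(k)},\qquad\Phi(e)=\frac{2e^2}{De+2\beta v(e)}.\tag{16}$$

The unknown $e$ can be eliminated self-consistently. Since $6(1-e)=V^{-1}\sum_{k,a}\varepsilon(k)\hat G_a(k)$, Eq. (16) implies

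$$6(1-e)\le DT-\Phi(e).$$

The function $\Phi$ increases, because $v(e)/e^2$ decreases. With $y=e/[De+2\beta v(e)]$, the inequality $v'\ge0$ gives $\Phi'\le4y-2Dy^2\le2/D<6$. Hence $6(1-e)+\Phi(e)$ is strictly decreasing. It equals $6$ at $e=0$ and tends to $2/(D+2\beta)<DT$ as $e\to1$. For $T<6/D$, the equation

$$6(1-e_*)=DT-\Phi(e_*)\tag{17}$$

therefore has a unique root in $(0,1)$, and $e\ge e_*$. The numerator in Eq. (16) is then at most $6(1-e_*)$.

Let $\mathbf M=V^{-1}\sum_x\mathbf s_x$. Parseval's identity gives

$$\liminf_{n\to\infty}\langle|\mathbf M|^2\rangle\ge1-P(1)(1-e_*).$$

We pass to $m_S$ by Griffiths' argument [12]. Let $\mu>0$ have square less than this bound. The direction of $\mathbf M$ is uniform, so its component along a fixed axis exceeds $\mu$ with probability bounded away from zero. Switching on $H$ then raises $\lim V^{-1}\log\operatorname{Tr}\mathcal T^n$ by at least $\beta H\mu$, so $m_S\ge\mu$. We conclude that

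$$m_S^2\ \ge\ 1-P(1)\,(1-e_*).\tag{18}$$

The right side is positive when $e_*>e_c\equiv1-1/P(1)=0.34053\ldots$. The corresponding energy per spin, $-3e_c$, is exactly the critical energy of the SCOZA. The condition $e_*>e_c$ is equivalent to

$$\frac D\beta-\frac{2e_c^2}{De_c+2\beta v(e_c)}\ <\ \frac6{P(1)} .\tag{19}$$

The left side decreases with $\beta$, because $|\partial_\beta\Phi|\le e_c^2/[\beta^2v(e_c)]\le1/\beta^2$. The FSS criterion is Eq. (19) without its second term, so the improvement is strict for every $D$.

For $D=3$ the criterion can be checked by hand. At $\kappa=1.1$,

$$\mathcal L=0.34013<e_c,\qquad v=0.38158 .$$

For $\beta=0.7312$ these values give $\Phi(e_c)>0.1465$. We also have $3/\beta<4.1029$ and $6/P(1)>3.9567$. Since $4.1029-0.1465=3.9564$, Eq. (19) holds. Thus, for the classical Heisenberg model,

$$m_S>0\quad\text{for all }\beta\ge0.7312,\qquad\text{so that}\qquad T_c>1.367 .\tag{20}$$

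The FSS value is $T_c\ge1.318$, and the numerical estimate is $1.443$. Table I compares the three bounds on $m_S$.

## 4. Induced spin-wave correlations

We now bound fluctuations from below, by extending Mermin's argument [13] to rotations that depend on the spins. Throughout this section $H>0$, the indices $a,b$ are transverse, and $n\to\infty$ is taken before any other limit.

Let $L_x^a=\sigma_x\,\partial/\partial s_x^a-s_x^a\,\partial/\partial\sigma_x$, and abbreviate $(x,a)$ by $\mu$. Given smooth functions $f_\mu$ of the spins, put

$$X=\sum_\mu f_\mu L_\mu,\qquad Y=-\sum_\mu L_\mu f_\mu-XU .$$

Integration by parts gives $\langle XF\rangle=\langle YF\rangle$ for any smooth $F$. In particular $\langle Y\rangle=0$, and so

$$\langle XF\rangle^2\le\langle Y^2\rangle\operatorname{Var}F .\tag{21}$$

To evaluate $\langle Y^2\rangle=\langle XY\rangle$, we integrate the term $(Xf_\mu)L_\mu U$ by parts once more. This gives

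$$\langle Y^2\rangle=\langle W\rangle+\sum_{\mu,\mu'}\big\langle(L_{\mu'}f_\mu)(L_\mu f_{\mu'})\big\rangle+\sum_{\mu,\mu'}\big\langle f_\mu[L_{\mu'},L_\mu]f_{\mu'}\big\rangle,\tag{22}$$

where $W=-\sum_{\mu,\mu'}f_\mu f_{\mu'}L_\mu L_{\mu'}U$. Writing $\boldsymbol\delta=\mathbf f_x-\mathbf f_y$ on each bond, we find

$$W=\beta H\sum_x\sigma_x|\mathbf f_x|^2+\beta\sum_{\langle x,y\rangle}\Big[\sigma_x\sigma_y|\boldsymbol\delta|^2+(\boldsymbol\delta\cdot\mathbf s^\perp_x)(\boldsymbol\delta\cdot\mathbf s^\perp_y)-\sum_{a<b}\omega_{xy}^{ab}j_{xy}^{ab}\Big],$$

with

$$\omega_{xy}^{ab}=f_x^af_y^b-f_x^bf_y^a,\qquad j_{xy}^{ab}=s_x^as_y^b-s_x^bs_y^a .$$

The first two terms in the bracket add up to at most $|\boldsymbol\delta|^2$. The third appears because rotations in different planes do not commute.

### 4.1 Spin-wave limit

Take $f_x^a=\cos(k\cdot x)$ for a single $a$, with the other components zero, and $F=\sum_xf_x^as_x^a$. Equation (21) becomes Mermin's inequality,

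$$\frac1{\hat\Gamma_\perp(k)}\le\frac{\beta H}m+\frac{\beta e_1}{m^2}\,\varepsilon(k),\qquad e_1=\langle\sigma_0\sigma_\lambda\rangle+g\le1,\tag{23}$$

where $g=\Gamma_\perp(\lambda)$. We now show that Eqs. (9) and (23) agree through the first correction in $T$. All estimates below are uniform in $H$.

Equation (14) gives $1-m=O(T)$, and Eq. (9) with $t=0$ gives $1-e=O(T)$. A free spin has $\langle(1-u)^2\rangle=O((1-\langle u\rangle)^2)$. By Eq. (6),

$$\langle(1-\sigma_0)^2\rangle=O(T^2),\qquad\langle(1-\mathbf s_0\cdot\mathbf s_\lambda)^2\rangle=O(T^2).$$

Since $(s_0^a)^2\le2(1-\sigma_0)$, we also have $g=O(T)$ and $\langle(s^a_0)^4\rangle=O(T^2)$. The Cauchy-Schwarz inequality then gives

$$\langle s_0^as_\lambda^a\,\mathbf s_0\cdot\mathbf s_\lambda\rangle=g+O(T^2),\qquad\langle\sigma_0\sigma_\lambda\rangle=m^2+O(T^2).$$

With $t=T$, Eq. (8) yields $\tau_a=T[1-g+O(T^2)]$, while $e_1/m^2=1+g+O(T^2)$. Equations (9) and (23) together give

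$$\frac1{\hat\Gamma_\perp(k)}=\frac{\beta H}m+\beta\,\varepsilon(k)\,\big[1+\Gamma_\perp(\lambda)+O(T^2)\big],\tag{24}$$

uniformly in $k$ and $H$. The transverse OZ form therefore holds to this accuracy, with $c_1^\perp=\beta[1+\Gamma_\perp(\lambda)]$. This corrects the value $c_1^\perp=\beta$ that PHS use in the spin-wave limit.

### 4.2 Longitudinal susceptibility

The formula of PHS for $m\to1$ can be written $\chi_\parallel=\nu\sum_r\Gamma_\perp(r)^2$, with $\nu=(D-1)/2$. We shall prove that, at any fixed temperature where $m_S>0$,

$$\chi_\parallel\ \ge\ [1-o(1)]\;\nu\sum_r\Gamma_\perp(r)^2\ \ge\ [1-o(1)]\,\frac{\nu\,m_S^{7/2}\,T^2}{8\pi\sqrt H}\qquad(H\downarrow0).\tag{25}$$

Let $k_c=H^{2/5}$, and define $\hat Q(k)=\hat\Gamma_\perp(k)$ for $|k|\le k_c$ and $\hat Q(k)=0$ otherwise. Put $B=\sum_rQ(r)^2$. Equations (13) and (23) give

$$\frac{m^2T}{\varepsilon+Hm}\le\hat\Gamma_\perp\le\frac T{\varepsilon+H}.$$

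We also have $\int_{\mathbb R^3}d^3k\,(2\pi)^{-3}(k^2+M^2)^{-2}=1/(8\pi M)$. It follows that

$$[1-o(1)]\frac{m_S^{7/2}T^2}{8\pi\sqrt H}\le B\le\frac{C}{\sqrt H},\qquad 0\le\sum_r\Gamma_\perp(r)^2-B\le\frac C{k_c}=o(B).$$

In the same way, $Q(0)=O(k_c)$ and $\sum_r[Q(r+\lambda)-Q(r)]^2=O(k_c)$. It remains to show that $\chi_\parallel\ge[1-o(1)]\nu B$.

In Eq. (21) choose

$$f_x^a=\sum_yQ(x-y)s_y^a,\qquad F=\sum_x\sigma_x .$$

Then $\langle XF\rangle=-(D-1)VB$. Apart from the $\omega j$ terms, the three contributions to Eq. (22) are as follows.

- The part of $\langle W\rangle$ without $\omega j$ is at most $(D-1)\beta\sum_k(\varepsilon+H)\hat Q^2\hat\Gamma_\perp\le(D-1)VB$.
- Since $L_y^bf_x^a=\delta_{ab}Q(x-y)\sigma_y$, the second term is at most $(D-1)VB$.
- Since $\sum_b[L_x^b,L_x^a]f_x^b=(D-2)Q(0)s_x^a$, the third term equals $(D-1)(D-2)Q(0)VB=o(VB)$.

For the $\omega j$ terms we use a standard fact. Inserting phases into the couplings or fields, within one fixed plane of spin space, cannot increase the partition function. To see this, condition on the other components and expand in the angles. Every coefficient is nonnegative before the phases are inserted.

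First insert phases $\alpha_{xy}$ on the bonds, in the plane $(a,b)$. The second derivative of the partition function at zero phase is nonpositive, which gives

$$\Big\langle\Big(\sum_{\langle x,y\rangle}\alpha_{xy}j^{ab}_{xy}\Big)^2\Big\rangle\le T\sum_{\langle x,y\rangle}\alpha_{xy}^2 .\tag{26}$$

Next add real fields $h_x$ in direction $a$, and rotate each total field back to the longitudinal direction. Since $\sqrt{\beta^2H^2+h_x^2}\le\beta H+h_x^2/(2\beta H)$, we get

$$\Big\langle\exp\sum_xh_xs_x^a\Big\rangle\le\exp\Big(\frac1{2\beta H}\sum_xh_x^2\Big).\tag{27}$$

Equation (27) bounds fourth moments. With $\|\cdot\|_p$ the $L^p$ norm in the Gibbs measure,

$$\|f_x^a\|_4^2\le CB/H,\qquad\|f_y^a-f_x^a\|_4^2\le Ck_c/H$$

for neighbors $x,y$. Writing $\omega^{ab}_{xy}=f_x^a(f_y^b-f_x^b)-f_x^b(f_y^a-f_x^a)$, we obtain $\|\omega\|_2\le CH^{-5/4}k_c^{1/2}$.

For each bond direction, $\omega$ contains only wave vectors with $|k|\le2k_c$. In the sum over bonds we may therefore replace $j$ by its projection $\tilde j$ on these modes. By Eq. (26), $\|\tilde j\|_2\le Ck_c^{3/2}$. The $\omega j$ terms thus contribute at most

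$$CVH^{-5/4}k_c^2=CVH^{-9/20}=o(VB).$$

Altogether $\langle Y^2\rangle\le[2(D-1)+o(1)]VB$. Equation (21) now gives $\chi_\parallel\ge[1-o(1)]\nu B$, which proves Eq. (25).

## 5. Conclusions

The two assumptions behind the OZ theory of $D$-dimensional spins have exact one-sided counterparts. Together they give a lower bound on the magnetization over the whole phase plane. They also lower the proved bound on $\beta_c$ for the Heisenberg model from $0.7582$ to $0.7312$, which closes about 40% of the distance to the numerical value. The spin-wave susceptibility proposed by PHS is an asymptotic lower bound throughout the ordered phase.

These results have definite limits. As a numerical estimate of $\beta_c$, the SCOZA value remains closer than our bound. We do not determine critical exponents, and we do not prove an upper bound on $\chi_\parallel$ matching Eq. (25). The transfer-matrix argument is given for the simple cubic lattice only, although Eq. (6) holds on any ferromagnetic graph.

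## Table

| $T$ | FSS, Eq. (1) | Eq. (15), $H\downarrow0$ | Eq. (18) |
|---|---|---|---|
| 0.50 | 0.78 | 0.85 | 0.82 |
| 1.00 | 0.49 | 0.59 | 0.54 |
| 1.20 | 0.30 | 0.37 | 0.37 |
| 1.30 | 0.11 | 0.15 | 0.23 |
| 1.35 | none | none | 0.12 |

**Table I.** Lower bounds on the spontaneous magnetization of the classical Heisenberg model on the simple cubic lattice. The entries are the closed formulas evaluated by hand and rounded down.
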